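\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Qt}{\widetilde Q}
\newcommand{\Cl}{C_{\mathrm{layer}}}
\newcommand{\Err}{\mathcal E}

\title{A Short Proof of Cloitre's Theorem on the\\
Mantovanelli-Hofstadter Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cloitre proved that Mantovanelli's recurrence
\[
 \Qt(n)=\Qt(n-\Qt(n-1))+\Qt(n-\Qt(n-2))+(-1)^n,
 \qquad \Qt(1)=\Qt(2)=1,
\]
defines an infinite sequence, that the amplitudes of its arches are sums of
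middle binomial coefficients, and that \(\Qt(n)-n/2\) has exact order
\(n/\sqrt{\log n}\), with explicit constants.  We give a short self-contained
proof of the whole theorem.  Its main new step is one inequality for unions of
\(k\) intervals attached to a Dyck path, which passes from each arch to the
next by Pascal's rule.  No forests, succession rules, or generating functions
are needed.  The same inequality recovers the exact normalized limsup.
\end{abstract}

\section{Introduction}

The recurrence
\[
 Q(n)=Q(n-Q(n-1))+Q(n-Q(n-2)),\qquad Q(1)=Q(2)=1,
\]
generates Hofstadter's sequence, OEIS A005185 \cite{Hofstadter79,OEIS}.  Nobody
has proved that its arguments always stay positive.  Conway's sequence, OEIS
A004001, is much better understood.  Mallows \cite{Mallows91} and Kubo and
Vakil \cite{KuboVakil96} related its arches to Pascal's triangle and to the
Gaussian law.

Mantovanelli \cite{Mantovanelli26} added an alternating sign to Hofstadter's
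rule and obtained OEIS A394051,
\begin{equation}
\label{eq:Qt}
 \Qt(n)=\Qt(n-\Qt(n-1))+\Qt(n-\Qt(n-2))+(-1)^n,
 \qquad \Qt(1)=\Qt(2)=1.
\end{equation}
He gave a certificate-based proof that all terms exist
\cite{MantovanelliCert}.  Cloitre \cite{Cloitre26} gave a direct proof,
computed the amplitudes of the arches of \(\Qt(n)-n/2\), and deduced the order
of this difference.  The amplitudes are the difficult part of his work and
occupy Sections~4--7 of \cite{Cloitre26}.  The argument passes through a
classification of plane forests, a Toeplitz property, the transport of records,
ordered fibers, and succession rules solved by the kernel method.

Mantovanelli later proved by comparison functions that the same arches have a
uniform Gaussian profile \cite[Theorem~4.1]{MantovanelliOdd}.  That method gives
sharp asymptotics, but it does not give exact amplitudes.  The only proof of the
amplitude formula that we know is Cloitre's, and his recent paper
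\cite{CloitrePinn} still quotes the formula from \cite{Cloitre26}.

We prove the formula by strengthening it.  A point of a Dyck path determines an
interval, from its number of down-steps to its number of up-steps, whose length
is the height of the point.  We bound the union of \(k\) such intervals for all
\(k\) at once, with a bonus for the gaps between them.  A family of \(k\)
intervals for one arch splits into families of \(k+1\) and \(k-1\) intervals
for the previous arch.  The sum of the \(k\) largest entries in a row of
Pascal's triangle splits in the same way.

Several ingredients come from earlier work.  The arch words, the transforms
\(T\) and \(\mathcal C\), one of our two families of layer points, and the
Gaussian evaluation of that family are due to Cloitre \cite{Cloitre26}.  Our
definition of \(T\) is the run expansion in \cite[Lemma~2.3]{MantovanelliOdd},
itself a form of \cite[Lemma~4.1]{Cloitre26}.  The counting identities
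\eqref{eq:counts} occur, for the recurrence with the opposite sign, in the proof
of \cite[Proposition~3.1]{MantovanelliOdd}.  Passing from one interval to \(k\)
intervals imitates the passage from one antichain to \(k\) antichains in the
work of Erd\H{o}s \cite{Erdos45} and of Greene and Kleitman \cite{GK76}.  Our
contributions are the inequality of Proposition~\ref{prop:pascal} and the
derivation of the layer points from the commutation rule \eqref{eq:commute}.
The only outside facts used are the de Moivre--Laplace theorem and the usual
bound for a binomial coefficient, both stated in
Section~\ref{sec:asymptotics}.

Throughout, \(\phi\) and \(\Phi\) are the standard normal density and
distribution function.

\subsection{Main theorem}

As in \cite{Cloitre26}, let \(\delta(m)=(\Qt(2m)-\Qt(2m-1))/2\), and for
\(r\geq0\) let
\[
 a_r=\frac{2\cdot4^{r+1}+1}{3},\qquad u_r=2a_r-r-2,\qquad
 V_r=\max_{0\leq t\leq2a_r}\delta(u_r+t).
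\]
The walk \(\delta\) on \([u_r,u_r+2a_r]\) is the \(r\)-th positive arch, whose
word is called \(P_r\) in \cite{Cloitre26}.  Put
\[
 \Err(n)=\left(\frac{\Qt(n)}n-\frac12\right)\sqrt{\log_2n},\qquad
 F(z)=\frac{3e^{-z^2/2}}{2(1+\Phi(-z))},\qquad
 \Cl=\frac{\sup_{z>0}F(z)}{3\sqrt{2\pi}}.
\]
Finally, let \(B_{r,k}=\sum_{i=0}^r\binom{2i+1}k\) and
\(T_{r,k}=\sum_{k'\geq k}B_{r,k'}\), and set
\[
 \widehat n_r(z)=2(u_r+1+2T_{r,k}-B_{r,k}),\qquad\text{where }
 k=\left\lfloor\frac{2r+1+z\sqrt{2r+1}}2\right\rfloor.
\]

\begin{theorem}[{Cloitre \cite[Theorem~1.1]{Cloitre26}}]
\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Equation \eqref{eq:Qt} determines \(\Qt(n)\) for all \(n\geq1\), and
\(\Qt(n)/n\to1/2\).

\item For \(r\geq1\), the increment \(W_r=V_r-V_{r-1}\) equals
\(\binom{2r+1}r\) \textup{(OEIS A001700)}, and
\[
 V_r=2+\sum_{i=1}^r\binom{2i+1}i\sim\frac8{3\sqrt\pi}\frac{4^r}{\sqrt r}
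 \qquad\textup{(OEIS A024718, index \(r+1\))}.
\]

\item The difference \(\Qt(n)-n/2\) is \(O(n/\sqrt{\log n})\) but not
\(o(n/\sqrt{\log n})\).

\item For each \(z>0\), one has
\(\Err(\widehat n_r(z))\to F(z)/(3\sqrt{2\pi})\) as \(r\to\infty\).
Furthermore,
\[
 \frac1{3\sqrt{2\pi}}<\Cl\leq\limsup_{n\to\infty}\Err(n)
 \leq\limsup_{n\to\infty}|\Err(n)|\leq\frac1{2\sqrt{2\pi}}.
\]
\end{enumerate}
\end{theorem}

The version of \cite{Cloitre26} that we follow asks whether the limsup equals
\(\Cl\).  The answer is now known to be yes.  It can be deduced from
Mantovanelli's profile theorem, and \cite{CloitrePinn} quotes it from another
version of \cite{Cloitre26}, which we have not seen.
Subsection~\ref{sec:exact} gives a short proof of this equality as well.

\subsection{Proof outline}

Section~\ref{sec:construction} defines Dyck words \(X_j\) by their runs.
Section~\ref{sec:defined} expresses \(\Qt\) through these words and checks
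\eqref{eq:Qt} by substitution.  Section~\ref{sec:amplitudes} bounds the height
of \(X_j\) by the interval inequality and exhibits points of binomial height,
one of which attains the bound.  Section~\ref{sec:asymptotics} applies the
de Moivre--Laplace theorem to these points.  Positive and negative arches are
treated together at every stage.

\subsection{A running example}

The word \(X_0\) is empty, and the next four words are
\[
 X_1=01,\quad X_2=0101,\quad X_3=0010011011,\quad X_4=00100010110010111011.
\]
The first two positive arches are \(P_0=0X_21\) and \(P_1=0X_41\).  Let
\(q(y)\) count the ones before the \(y\)-th zero of \(X_4\).  Iterating \(q\)
from the last zero and from the middle zero gives
\[
 10\to8\to4\to1\to0,\qquad 5\to1\to0.
\]
The drops are heights of points on the path.  In the first orbit they are
\((2,4,3,1)\), the sum of the Pascal rows \((1,3,3,1)\) and \((1,1)\) aligned on
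the left.  In the second they are the right half of \((1,4,4,1)\), the sum of
the same rows aligned at their centers.  Proposition~\ref{prop:pascal} bounds
families of one, two, three, and four intervals by \(4\), \(4+4\), \(4+4+1\),
and \(4+4+1+1\).  Thus \(X_4\) has maximum height \(4\), and \(V_1=5\).

\section{Arch construction}
\label{sec:construction}

\subsection{Notation}

A \emph{cut} of a binary word \(X\) is an integer \(t\) with
\(0\leq t\leq|X|\).  The first \(t\) letters contain \(Z_X(t)\) zeros and
\(O_X(t)\) ones, and the \emph{height} is \(h_X(t)=Z_X(t)-O_X(t)\).  A
\emph{Dyck word} has nonnegative heights and final height zero.  A word is
\emph{symmetric} if reversing it and exchanging its zeros and ones leaves it
unchanged.

Let \(X\) be a Dyck word of length \(2\ell\geq0\).  For \(1\leq y\leq\ell\), let
\(p(y)\) and \(s(y)\) be the cuts just after the \(y\)-th zero and the \(y\)-th
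one, so that \(p(y)<s(y)\).  Set
\[
 p(0)=s(0)=0,\qquad p(\ell+1)=s(\ell+1)=2\ell+1.
\]
If \(X\) is symmetric, then
\begin{equation}
\label{eq:symmetry}
 p(y)+s(\ell+1-y)=2\ell+1\qquad(0\leq y\leq\ell+1).
\end{equation}
For \(0\leq y\leq\ell\), put
\[
 q(y)=p(y)-y,\qquad H(y)=s(y+1)-2y-1.
\]
Thus \(q(y)=O_X(p(y))\).  The longest prefix with \(y\) ones has length
\(s(y+1)-1\) and contains \(y+H(y)\) zeros.  Hence \(H(y)\) is the greatest
height of a prefix with \(y\) ones, and
\begin{equation}
\label{eq:height}
 \max h_X=\max H,\qquad 0\leq h_X(p(y))=y-q(y)\leq H(q(y)).
\end{equation}
For \(0\leq y,y'\leq\ell\), we also have
\begin{equation}
\label{eq:switch}
 y'\leq y+H(y)\quad\Longleftrightarrow\quad q(y')\leq y,
\end{equation}
because both sides say that \(p(y')<s(y+1)\).

\subsection{The word transform}

For \(X\) as above, define \(T(X)\) and \(\mathcal C(X)\) by
\begin{equation}
\label{eq:T}
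 T(X)=\prod_{y=0}^{\ell}0^{s(y+1)-s(y)}\,1^{p(y+1)-p(y)}=0\,\mathcal C(X)\,1.
\end{equation}
All exponents are positive, and \(T(X)\) has \(2\ell+1\) letters of each kind.
The factor of index \(y\) is preceded by \(s(y)\) zeros and \(p(y)\) ones.  For
\(y\geq1\) it therefore starts at a positive height.  So all interior heights of
\(T(X)\) are positive, and both \(T(X)\) and \(\mathcal C(X)\) are Dyck words.
If \(X\) is symmetric, then so are they, since \eqref{eq:symmetry} gives
\(s(y+1)-s(y)=p(\ell-y+1)-p(\ell-y)\).

\begin{definition}
Let \(e_j=1\) for even \(j\) and \(e_j=0\) for odd \(j\).  Starting from the
empty word \(X_0\), put
\[
 X_{j+1}=\begin{cases}T(X_j),&j\text{ even},\\
 \mathcal C(X_j),&j\text{ odd},\end{cases}
 \qquad Y_j=0^{e_j}X_j1^{e_j}.
\]
The data \(\ell,p,s,q,H\) of \(X_j\) receive the subscript \(j\).
\end{definition}

Every \(X_j\) is a symmetric Dyck word, and
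\[
 Y_0=01,\qquad Y_{j+1}=T(X_j),\qquad \ell_{j+1}=2\ell_j+e_j,\qquad
 \ell_j=\lfloor2^{j+1}/3\rfloor.
\]

The functions \(H\) and \(q\) of the next word can be read from \eqref{eq:T}.
\begin{lemma}
Let \(0\leq x\leq\ell_{j+1}\), and let \(y\leq\ell_j\) be maximal with
\(p_j(y)\leq x\).  Then
\begin{equation}
\label{eq:Hnext}
 H_{j+1}(x)=s_j(y+1)-x-1+e_j.
\end{equation}
Moreover,
\begin{equation}
\label{eq:commute}
 q_{j+1}(p_j(y))=p_j(q_j(y))\quad(0\leq y\leq\ell_j),\qquad
 q_{j+1}(\ell_{j+1})=p_j(\ell_j).
\end{equation}
\end{lemma}

\begin{proof}
Drop the subscript \(j\), and mark the data of \(T(X)\) and \(\mathcal C(X)\) by
\(T\) and \(\mathcal C\).  In the factor of index \(y\), each zero has \(p(y)\)
ones to its left in \(T(X)\), and each one has \(s(y+1)\) zeros to its left.
Therefore
\begin{align}
 q_T(x)&=p(y)&&(s(y)<x\leq s(y+1)),\label{eq:qT}\\
 H_T(x)&=s(y+1)-x&&(p(y)\leq x<p(y+1)).\notag
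\end{align}
The second formula also holds for \((x,y)=(2\ell+1,\ell)\).  For
\(0\leq x\leq2\ell\), deleting the outer letters gives
\(q_{\mathcal C}(x)=q_T(x+1)\) and \(H_{\mathcal C}(x)=H_T(x)-1\).  This proves
\eqref{eq:Hnext} and the second identity of \eqref{eq:commute}.

The first identity is trivial for \(y=0\).  For \(y\geq1\) and \(w=q(y)\), we
have \(s(w)<p(y)<s(w+1)\).  By \eqref{eq:qT}, both \(q_T(p(y))\) and
\(q_T(p(y)+1)\) equal \(p(w)\).
\end{proof}

\section{Well-definedness}
\label{sec:defined}

Put \(m_j=4\ell_j+1-j\) and \(c_j=2\ell_j+1\).  The word \(Y_j\) describes the
block of the sequence that starts at index \(m_j\) with value \(c_j\).

\begin{theorem}
\label{thm:defined}
Equation \eqref{eq:Qt} determines \(\Qt(n)\) for all \(n\geq1\).  For
\(j\geq0\) and \(0\leq t\leq|Y_j|\),
\begin{equation}
\label{eq:block}
 \Qt(m_j+2t)=c_j+2O_{Y_j}(t),\qquad \Qt(m_j+2t+1)=c_j+2Z_{Y_j}(t).
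\end{equation}
\end{theorem}

\begin{proof}
We have \(m_0=1\), \(m_{j+1}=m_j+2|Y_j|-1\), and \(c_{j+1}=c_j+|Y_j|\).  So
block \(j\) consists of the indices from \(m_j\) to \(m_{j+1}+2\), and only
consecutive blocks meet.  Since \(Y_j\) ends with a one and \(Y_{j+1}\) begins
with a zero, both blocks assign the value \(c_{j+1}\) to their three common
indices.  The right sides of \eqref{eq:block} thus define a positive sequence
\(f\).  It begins \(1,1,1,3,3\), in agreement with \eqref{eq:Qt}.  We check the
recurrence for \(f\) at all later indices.

Fix \(j\), write \(X,\ell,e,p,s\) for the data of level \(j\), and put
\(L=m_j+2e\).  With the convention \(O_X(2\ell+1)=\ell+1\),
\begin{equation}
\label{eq:parent}
\begin{aligned}
 f(L+2i)&=c_j+2O_X(i)&&(0\leq i\leq2\ell+1),\\
 f(L+2i+1)&=c_j+2e+2Z_X(i)&&(0\leq i\leq2\ell).
\end{aligned}
\end{equation}
This restates block \(j\), except when \(j\) is odd and \(i=2\ell+1\).  There it
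says \(f(m_{j+1}+3)=c_{j+1}+2\), which holds in block \(j+1\).

Let \(0\leq t<|Y_{j+1}|\).  Let \((x,w)\) and \((x',w')\) be the numbers of
zeros and ones of \(Y_{j+1}=T(X)\) at the cuts \(t\) and \(t+1\).  Suppose that
the letter between these cuts lies in the factor of index \(y\) of \eqref{eq:T}.
Then \(p(y)\leq w<p(y+1)\) and \(s(y)<x'\leq s(y+1)\), so
\[
 Z_X(w)=O_X(x'-1)=y.
\]
If the letter is a zero, then \(x=x'-1\).  If it is a one, then \(x=s(y+1)\).
In both cases \(O_X(x)=y+w'-w\).  Hence
\begin{equation}
\label{eq:counts}
 O_X(w)+O_X(x)=w',\qquad Z_X(x'-1)+Z_X(w)=x'-1.
\end{equation}

Put \(n=m_{j+1}+2t+2\).  The values of \(f-c_{j+1}\) at \(n-2,n-1,n,n+1\) are
\(2w,2x,2w',2x'\).  Also
\[
 n-c_{j+1}=L+2t,\qquad t=x+w=x'+w'-1,\qquad (-1)^n=2e-1=c_{j+1}-2c_j.
\]
By \eqref{eq:parent} and \eqref{eq:counts}, the right sides of the recurrence at
\(n\) and \(n+1\) are
\begin{align*}
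 f(L+2w)+f(L+2x)+(2e-1)&=c_{j+1}+2w'=f(n),\\
 f(L+2x'-1)+f(L+2w+1)-(2e-1)&=c_{j+1}+2x'=f(n+1).
\end{align*}
The arguments are at least \(L\geq1\), and they precede the index being computed
because \(f\) is positive.  As \(j\) and \(t\) vary, \(n\) and \(n+1\) cover all
indices from \(m_1+2=6\) on.  Induction on the index gives \(\Qt=f\).
\end{proof}

In terms of heights, \eqref{eq:block} reads
\begin{equation}
\label{eq:error}
 \Qt(n)-\frac n2=
 \begin{cases}
 (j+1)/2-h_{Y_j}(t),&n=m_j+2t,\\
 j/2+h_{Y_j}(t),&n=m_j+2t+1.
 \end{cases}
\end{equation}
For \(j=2r+2\), we have \(|Y_j|=2a_r\) and \(m_j=2u_r-1\), so
\(\delta(u_r+t)=h_{Y_j}(t)\).  Thus \(P_r=Y_{2r+2}\) and
\begin{equation}
\label{eq:V}
 V_r=1+\max h_{X_{2r+2}}.
\end{equation}

\section{Layers and amplitudes}
\label{sec:amplitudes}

\subsection{Binomial counts}

Let \(E_j\) be the set of sequences of signs \(\pm1\) whose length is one of the
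nonnegative integers \(j-1,j-3,\ldots\).  The set \(E_0\) is empty.  We obtain
\(E_{j+1}\) by appending either sign to each member of \(E_j\) and, when \(j\)
is even, adding the empty sequence.  In particular, \(|E_j|=\ell_j\).  Define
\begin{align*}
 M_j(k)&=\#\{\sigma\in E_j:-k<\textstyle\sum\sigma\leq k\}&&(k\geq0),\\
 \beta_j(k)&=\#\{\sigma\in E_j:\textstyle\sum\sigma>k\}&&(k\in\mathbb Z),\\
 \gamma_j(k)&=\#\{\sigma\in E_j:\sigma\text{ has at least }k\text{ plus signs}\}
 &&(k\geq0).
\end{align*}
Sorting by the last sign gives
\begin{align}
 \beta_{j+1}(k)&=\beta_j(k-1)+\beta_j(k+1)+e_j\mathbf1_{\{k<0\}}
 &&(k\in\mathbb Z),\label{eq:beta}\\
 \gamma_{j+1}(k)&=\gamma_j(k-1)+\gamma_j(k)&&(k\geq1).\label{eq:gamma}
\end{align}
Since \(M_j(k)=\beta_j(-k)-\beta_j(k)\), we get \(M_j(0)=0\) and
\begin{equation}
\label{eq:M}
 M_{j+1}(k)=M_j(k+1)+M_j(k-1)+e_j\qquad(k\geq1).
\end{equation}

\subsection{The interval inequality}

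\begin{definition}
The \emph{score} at level \(j\) of a list of integers
\(0\leq x_1\leq\cdots\leq x_k\leq\ell_j\) is
\[
 S_j(x_1,\ldots,x_k)=\sum_{i=1}^{k-1}\min\{H_j(x_i)+b_i,\ x_{i+1}-x_i\}+H_j(x_k),
\]
where \(b_1=e_j\) and \(b_i=1\) for \(i\geq2\).  The empty list has score zero.
\end{definition}

The score is the length of the union of the intervals \([x_i,x_i+H_j(x_i)]\),
plus one for each gap in that union.  At odd levels, a gap between the first two
intervals is not counted.  Without this exception, the list \((0,3)\) would
score \(5>M_3(2)=4\) at level three.

The next statement is the heart of the proof.
\begin{proposition}
\label{prop:pascal}
Every list of length \(k\) at level \(j\) has score at most \(M_j(k)\).
\end{proposition}

\begin{proof}
All scores vanish if \(j=0\) or \(k=0\).  Assume the claim at level \(j\), write
\(p,q,H,e\) for the data of that level, and take a list \(x_1,\ldots,x_k\) at
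level \(j+1\), with \(k\geq1\).

Let \(y_i\leq\ell_j\) be maximal with \(p(y_i)\leq x_i\).  Replace \(x_i\) by
\(p(y_i)\), for \(i=1,\ldots,k\) in turn.  The list stays nondecreasing.  If
\(x_i\) drops by \(a\), then \(H_{j+1}(x_i)\) rises by \(a\), by
\eqref{eq:Hnext}.  So the \(i\)-th term of the score rises by \(a\), while the
preceding term, if any, drops by at most \(a\).  We may therefore assume
\[
 x_i=p(y_i)=y_i+w_i,\qquad w_i=q(y_i).
\]
Put \(d_i=y_i-w_i\).  Equations \eqref{eq:height} and \eqref{eq:Hnext} give
\[
 0\leq d_i\leq H(w_i),\qquad H_{j+1}(x_i)=H(y_i)+d_i+e.
\]

We split each term of the score in two.  The last term is \(H(y_k)+(d_k+e)\).
Let \(\eta_1=0\) and \(\eta_i=e\) for \(i\geq2\).  Since \(e+e_{j+1}=1\), the
term of index \(i<k\) is the left side of
\begin{multline*}
 \min\{H(y_i)+1+d_i+\eta_i,\ x_{i+1}-x_i\}\\
 =\min\{H(y_i)+1,\ y_{i+1}-y_i\}+\min\{d_i+\eta_i,\ w_{i+1}-w_i\}.
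\end{multline*}
To prove this equality, note that \(y_{i+1}-y_i\leq H(y_i)\) and
\(w_{i+1}-w_i\leq d_i\) are equivalent by \eqref{eq:switch}.  If both hold, all
three minima equal their second entries.  If both fail, all three equal their
first entries.

The first parts of the \(k\) terms add up to \(S_j(w_1,y_1,\ldots,y_k)-d_1\),
because the initial term of that score is \(\min\{H(w_1)+e,d_1\}=d_1\).  The
second parts add up to at most \(d_1+S_j(w_2,\ldots,w_k)+e\), because
\(\eta_1=0\), \(d_i\leq H(w_i)\), and every \(b_i\) at level \(j\) is at least
\(e\).  Hence
\[
 S_{j+1}(x_1,\ldots,x_k)\leq S_j(w_1,y_1,\ldots,y_k)+S_j(w_2,\ldots,w_k)+e.
\]
The lists on the right are nondecreasing and have lengths \(k+1\) and \(k-1\).
The induction hypothesis and \eqref{eq:M} finish the proof.
\end{proof}

\subsection{Layer points}

Both families of binomial tails are orbits of \(q_j\).
\begin{lemma}
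\label{lem:layers}
For every \(j\geq0\),
\begin{align*}
 q_j(\gamma_j(k))&=\gamma_j(k+1)&&(k\geq0),\\
 q_j(\beta_j(k))&=\beta_j(k+2)&&(k\geq-1,\ k\equiv j\bmod2).
\end{align*}
\end{lemma}

\begin{proof}
At \(j=0\) every term is zero.  Assume both identities at level \(j\).  Since
\(p_j(y)=y+q_j(y)\), equations \eqref{eq:gamma} and \eqref{eq:beta} become
\begin{align*}
 \gamma_{j+1}(k)&=p_j(\gamma_j(k-1))&&(k\geq1),\\
 \beta_{j+1}(k)&=p_j(\beta_j(k-1))&&(k\geq0,\ k\equiv j+1\bmod2).
\end{align*}
For these \(k\), the rule \(q_{j+1}\circ p_j=p_j\circ q_j\) gives the identities
at level \(j+1\).  The case \(\gamma_{j+1}(0)=\ell_{j+1}\) is the second part of
\eqref{eq:commute}.

There remains \(\beta_{j+1}(-1)\) for even \(j\).  The sums are odd in \(E_j\)
and even in \(E_{j+1}\).  Changing all signs shows that \(y=\beta_j(0)\) equals
\(\ell_j/2\), and that
\[
 \beta_{j+1}(-1)=\ell_{j+1}-\beta_{j+1}(1)=2\ell_j+1-p_j(y)=s_j(y+1),
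\]
where the last step is \eqref{eq:symmetry}.  By \eqref{eq:qT}, the map
\(q_{j+1}\) sends this number to \(p_j(y)=\beta_{j+1}(1)\).
\end{proof}

The first point of the second orbit is a summit.
\begin{theorem}
\label{thm:amplitude}
The maximum height of \(X_j\) is \(M_j(1)\).  It is attained at the cut
\(p_j(\beta_j(e_j-1))\).  In particular,
\(V_r=1+\sum_{i=0}^r\binom{2i+1}i\).
\end{theorem}

\begin{proof}
Proposition~\ref{prop:pascal} for lists of length one gives \(H_j\leq M_j(1)\).
By \eqref{eq:height} and Lemma~\ref{lem:layers}, the stated cut has height
\(\beta_j(e_j-1)-\beta_j(e_j+1)\).  Both this number and \(M_j(1)\) count the
members of \(E_j\) with sum \(e_j\).  For \(j=2r+2\) there are
\(\binom{2i+1}i\) such sequences of length \(2i+1\), for each \(0\leq i\leq r\).
Now apply \eqref{eq:V}.
\end{proof}

\section{Asymptotics}
\label{sec:asymptotics}

\subsection{Gaussian limits}

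The de Moivre--Laplace theorem \cite[Chapter~VII]{Feller68} states that, if
\(m\to\infty\) and \((2\kappa-m)/\sqrt m\to z\) with \(\kappa\) an integer, then
\begin{equation}
\label{eq:dML}
 2^{-m}\sum_{a\geq\kappa}\binom ma\to\Phi(-z),\qquad
 2^{-m}\sqrt m\binom m\kappa\to2\phi(z).
\end{equation}
We also use the bound \(\binom m\kappa=O(2^m/\sqrt{m+1})\), uniform in
\(\kappa\).

These limits locate the layer points on the rescaled arch.
\begin{lemma}
\label{lem:CLT}
Fix \(z\geq0\), and let \(j\to\infty\), possibly along a subsequence.  Suppose
that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(y_j=\gamma_j(k_j)\), where \((2k_j-j)/\sqrt j\to z\), or
\item \(y_j=\beta_j(k_j)\), where \(k_j\geq-1\), \(k_j\equiv j\bmod2\), and
\(k_j/\sqrt j\to z\).
\end{enumerate}
Then the cuts \(t_j=p_j(y_j)\) satisfy
\[
 \frac{t_j}{2\ell_j}\to\Phi(-z),\qquad
 \frac{\sqrt j\,h_{X_j}(t_j)}{\ell_j}\to2\phi(z).
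\]
\end{lemma}

\begin{proof}
The sequences of length \(m=j-1-2i\) contribute \(\sum_{a\geq\kappa}\binom ma\)
to \(y_j\), where \(\kappa=k_j\) in case (a) and \(\kappa=(m+k_j+1)/2\) in case
(b).  By Lemma~\ref{lem:layers}, they contribute \(\binom m\kappa\) to
\(h_{X_j}(t_j)=y_j-q_j(y_j)\).  For fixed \(i\), the limits \eqref{eq:dML}
apply.  The weights \(2^m/\ell_j\) are at most \(4^{-i}\), and their limits
\(\frac34\,4^{-i}\) have sum one.  Also
\(2^{-m}\sqrt j\binom m\kappa=O(\sqrt{2i+1})\), because
\(j\leq(m+1)(2i+1)\).  Dominated convergence in \(i\) gives the limit of the
heights and \(y_j/\ell_j\to\Phi(-z)\).  Finally, \(t_j=2y_j-h_{X_j}(t_j)\).
\end{proof}

\subsection{Limsup bounds}

Theorem~\ref{thm:amplitude} and case (b) with \(z=0\) give
\begin{equation}
\label{eq:max}
 \max h_{Y_j}=M_j(1)+e_j\sim\frac{2\phi(0)\,\ell_j}{\sqrt j}.
\end{equation}
The two indices in \eqref{eq:error} satisfy \(n=4\ell_j+2t+O(j)\) and
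\(\log_2n=j+O(1)\).  Hence, as \(j\to\infty\) and uniformly in \(t\),
\begin{equation}
\label{eq:normalized}
 \Err(n)=\pm R_j(t)+o(1),\qquad
 R_j(t)=\frac{\sqrt j\,h_{Y_j}(t)}{4\ell_j+2t}.
\end{equation}
The sign is plus for \(n=m_j+2t+1\) and minus for \(n=m_j+2t\).

\begin{proof}[Proof of the main theorem]
The sequence exists by Theorem~\ref{thm:defined}.  Theorem~\ref{thm:amplitude}
gives the exact formulas in (ii).  The asymptotic formula there is
\eqref{eq:max} with \(j=2r+2\) and \(\ell_j\sim\frac83\,4^r\).

By \eqref{eq:max} and \eqref{eq:normalized},
\[
 \limsup_{n\to\infty}|\Err(n)|\leq\frac{2\phi(0)}4=\frac1{2\sqrt{2\pi}}.
\]
This proves the upper bounds in (iii) and (iv), and the limit in (i).

Fix \(z>0\), let \(j=2r+2\), and take \(k\) as in the definition of
\(\widehat n_r(z)\).  Then \(T_{r,k}=\gamma_j(k)\) and
\(B_{r,k}=\gamma_j(k)-\gamma_j(k+1)\).  By Lemma~\ref{lem:layers},
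\[
 \widehat n_r(z)=m_j+2t+1,\qquad\text{where }t=1+p_j(\gamma_j(k)).
\]
Since \(h_{Y_j}(t)=1+h_{X_j}(t-1)\), Lemma~\ref{lem:CLT}(a) and
\eqref{eq:normalized} give
\[
 \Err(\widehat n_r(z))\to\frac{\phi(z)}{2(1+\Phi(-z))}
 =\frac{F(z)}{3\sqrt{2\pi}}.
\]
This limit is positive, which completes (iii).  Taking the supremum over \(z\)
gives \(\limsup\Err(n)\geq\Cl\).  Finally, \(F(0)=1\) and
\(F'(0)=\frac23\phi(0)>0\), so \(\Cl>1/(3\sqrt{2\pi})\).
\end{proof}

\subsection{The exact constant}
\label{sec:exact}

This subsection is not needed for Theorem~\ref{thm:main}.  Applied to longer
lists, the interval inequality shows that the points of the second orbit are
running maxima.
\begin{lemma}
\label{lem:running}
Let \(k\geq1\) and \(k\equiv j\bmod2\).  No cut of \(X_j\) before
\(p_j(\beta_j(k))\) is higher than that cut.
\end{lemma}

\begin{proof}
Drop the subscript \(j\), and let \(i\equiv j\bmod2\).  For \(i\geq-1\), the
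pair \((Z_X,O_X)\) takes the value \((\beta(i),\beta(i+2))\) by
Lemma~\ref{lem:layers}.  This extends to all such \(i\), because the path is
invariant under \((x,w)\mapsto(\ell-w,\ell-x)\) and \(\beta(-i)=\ell-\beta(i)\).
Thus \(H(\beta(i+2))\geq\beta(i)-\beta(i+2)\).

If \(t\leq p(\beta(k))\), then \(Z_X(t)\leq\beta(k)\).  So the list
\[
 O_X(t),\ \beta(k),\ \beta(k-2),\ \ldots,\ \beta(2-k)
\]
has length \(k+1\) and score at least
\(h_X(t)+\beta(-k)-\beta(k)=h_X(t)+M(k)\).  Proposition~\ref{prop:pascal} gives
\[
 h_X(t)\leq M(k+1)-M(k)=\beta(k)-\beta(k+2)=h_X(p(\beta(k))).\qedhere
\]
\end{proof}

The lower bound in Theorem~\ref{thm:main}(iv) is therefore sharp.
\begin{proposition}
One has \(\limsup|\Err(n)|=\limsup\Err(n)=-\liminf\Err(n)=\Cl\).
\end{proposition}

\begin{proof}
By \eqref{eq:normalized}, the first three quantities all equal
\(\lambda=\limsup_j\max_tR_j(t)\), and we know that \(\lambda\geq\Cl\).  Choose
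pairs \((j,t)\) with \(j\to\infty\), \(R_j(t)\to\lambda\), and
\(t/(2\ell_j)\to\tau\).  If \(\tau\geq1/2\), then \eqref{eq:max} would give
\(\lambda\leq1/(3\sqrt{2\pi})<\Cl\).  Hence \(\tau<1/2\).

Take any \(z>0\) with \(\Phi(-z)>\tau\).  For large \(j\), the cut \(t\)
precedes the cut \(t_j\) of Lemma~\ref{lem:CLT}(b).  Passing from \(X_j\) to
\(Y_j\) shifts cuts and heights by at most one, so Lemma~\ref{lem:running} gives
\[
 \lambda\leq\frac{\phi(z)}{2(1+\tau)}.
\]
Since \(\lambda>0\), this cannot hold for arbitrarily large \(z\), and so
\(\tau>0\).  Let \(z\) increase to the solution \(z_0\) of \(\Phi(-z_0)=\tau\).
Then \(\lambda\leq F(z_0)/(3\sqrt{2\pi})\leq\Cl\).
\end{proof}

\end{document}
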